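\documentclass[a4paper,leqno,twoside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}{Question}

\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\p}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\QQ}{\mathcal{Q}}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title[On the $k$-normality of singular subvarieties]
{On the $k$-normality of singular subvarieties of small codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A conjecture of Zak predicts that a projective variety of codimension
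$c$ is $k$-normal once its dimension exceeds $(k+1)(c-1)$. We determine
the true order of this threshold for integral varieties with arbitrary
singularities: it is $c^{2^{\Theta(k)}}$. The growth is doubly
exponential already in codimension two, where the conjecture fails for
singular varieties of every dimension $n\geq 35$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, a \emph{variety} is an integral closed subscheme
$X\subset\p^r$ over $\CC$, possibly singular. We write $n$ for its
dimension and $c=r-n$ for its codimension. For $k\geq 1$, the variety
$X$ is \emph{$k$-normal} when every section of $\OO_X(k)$ comes from a
form of degree $k$, that is, when $H^1(\p^r,\II_X(k))=0$.

Starting from a question of Peskine and Van de Ven on threefolds in
$\p^5$, Zak conjectured that $H^i(\p^r,\II_X(k))=0$ whenever $i\geq 1$
and $i+k<n/(c-1)$. See the introduction of \cite{dp-m}, where the
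problem is posed without assuming smoothness. For $i=1$ the conjecture
reads
\begin{equation}\label{eq:zak}
n>(k+1)(c-1)\quad\Longrightarrow\quad X\text{ is $k$-normal}.
\end{equation}
The Veronese surface in $\p^4$ and the Palatini scroll in $\p^5$ lie on
the boundary.

Most of the earlier work concerns smooth varieties. For them the case
$k=1$ is Zak's theorem on linear normality \cite{zak}. In codimension
two, quadratic normality in large dimension is due to Ein \cite{ein}
and to Peternell, Le Potier and Schneider \cite{pls}, and higher
normality to Ran \cite{ran} and to Alzati and Ottaviani \cite{a-o}.
Brandigi \cite{brandigi} treated higher codimension, assuming that the
$(k+1)$-secant lines fill $\p^r$. Singularities are allowed by De Poi,
Mezzetti and Sierra \cite[Theorems 1 and 6]{dms}. They show that
$X\subset\p^{n+2}$ is $(n-1)$-normal provided that the $n$-tuple locus
of a general projection is non-empty, irreducible and not
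$(n+1)$-tuple.

We ask what remains of \eqref{eq:zak} when nothing is assumed about the
singularities, the degree or the multisecant lines of $X$. First, large
dimension does force $k$-normality:

\begin{thm}\label{thm:upper}
Let $X\subset\p^r$ be a variety of codimension $c\geq 1$. If
$r\geq(c+1)^{k2^k+1}$, then $X$ is $k$-normal.
\end{thm}

This bound is very far from \eqref{eq:zak}, but its doubly exponential
shape cannot be improved, even for $c=2$:

\begin{thm}\label{thm:lower}
Let $e\geq 1$ be an integer.
\begin{enumerate}
\item[(a)] For every $k\geq 6e+3$ there is a variety of codimension two
and dimension greater than $2^{(3/2)^{e-1}}$, non-singular in
codimension one, which is not $k$-normal.
\item[(b)] For every $k\geq 2e+1$ and every integer $\rho\geq 2$ there
is a variety of codimension $\binom{\rho+1}{2}+e-1$ and dimension
greater than $\rho^{(3/2)^{e-1}}$ which is not $k$-normal.
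\end{enumerate}
\end{thm}

Let $\nu(c,k)$ be the largest dimension of a variety of codimension at
most $c$ which is not $k$-normal. Thus \eqref{eq:zak} says that
$\nu(c,k)\leq(k+1)(c-1)$. Together the two theorems give the order of
$\nu$, uniformly in both variables:

\begin{cor}\label{cor:order}
There is an absolute constant $k_0$ such that
\[
c^{2^{k/11}}\leq\nu(c,k)<(c+1)^{k2^k+1}
\]
for all $c\geq 2$ and $k\geq k_0$. In particular
$\nu(c,k)=c^{2^{\Theta(k)}}$.
\end{cor}

In codimension two, \eqref{eq:zak} predicts $k$-normality for all
$k\leq n-2$. Theorem \ref{thm:upper} gives it for $k$ up to a constant
times $\log\log n$, and this is the correct range:

\begin{cor}\label{cor:two}
For $n\geq 35$ there are integers $k_n\leq n-2$, with
$k_n=O(\log\log n)$, having the following property. For every
$k\geq k_n$, some $n$-dimensional variety $X\subset\p^{n+2}$,
non-singular in codimension one, is not $k$-normal.
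\end{cor}

These examples are not normal varieties, and our results do not decide
\eqref{eq:zak} in the smooth case. The following intermediate problem
also remains:

\begin{question}
Does \eqref{eq:zak} hold for normal varieties of codimension two?
\end{question}

Section \ref{sec:geo} contains the geometric idea behind Theorem
\ref{thm:upper}, which is proved in Section \ref{sec:upper}. The
examples and the corollaries occupy Section \ref{sec:lower}. In Section
\ref{sec:final} we compare the examples with the classical ones and
with \cite{dms}.

\section{A geometric interpolation argument}\label{sec:geo}

The arguments of \cite{ran}, \cite{brandigi} and \cite{dms} study a
section of $\OO_X(k)$ along multisecant lines, and a singular variety
may have too few of these. We use arbitrary finite subsets of $X$
instead. Their points are moved inside the affine cone over $X$, by
translations and homotheties, until they all collide.

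\begin{lem}\label{lem:interp}
Let $X\subset\p^r$ be a variety of codimension $c$, and let
$\Gamma\subset X$ be a set of $m$ points with $mc<r$. Then every
$s\in H^0(X,\OO_X(k))$ agrees on $\Gamma$ with a form of degree $k$.
\end{lem}

\begin{proof}
Let $\hat X\subset V=\CC^{r+1}$ be the affine cone over $X$. We regard
$s$ as a regular function on $\hat X\setminus\{0\}$, homogeneous of
degree $k$. Choose a linear form $\ell$ with no zero on $\Gamma$, and
represent the points of $\Gamma$ by vectors $p_1,\dots,p_m$ with
$\ell(p_i)=1$. Let $\lambda_1,\dots,\lambda_m\in\CC$ satisfy
\begin{equation}\label{eq:relation}
\sum_i\lambda_iF(p_i)=0
\end{equation}
for all forms $F$ of degree $k$. By linear algebra it is enough to show
that $\sum_i\lambda_is(p_i)=0$. Multiplying by powers of $\ell$, we see
that \eqref{eq:relation} also holds for forms of degree less than $k$.

Consider the cone
\[
Z=\{(x,t)\in V\times\CC\mid x+tp_i\in\hat X\text{ for }i=1,\dots,m\}.
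\]
It is the inverse image of $\hat X^m\subset V^m$ under a linear map, so
all its components have dimension at least $r+2-mc\geq 3$. Let $Z_0$ be
a component through $(0,1)$, with its reduced structure. Let
$Z_0^\circ\subset Z_0$ be the complement of the $m$ lines
$\{x+tp_i=0\}$; it contains $(0,1)$. The function
\[
\varphi(x,t)=\sum_i\lambda_i\,s(x+tp_i)
\]
is regular on $Z_0^\circ$ and homogeneous of degree $k$.

We claim that $\psi=\varphi/t^{k+1}$ is also regular on $Z_0^\circ$.
This has to be checked only at points $(x_0,0)$, and for these
$x_0\in\hat X\setminus\{0\}$. Near $x_0$ the function $s$ is the
restriction of a regular function $\tilde s$ on an open subset of $V$.
The coefficient of $t^j$ in the Taylor expansion of $\tilde s(x+tp)$ is
a form of degree $j$ in $p$. Hence, by \eqref{eq:relation}, the
function $\sum_i\lambda_i\tilde s(x+tp_i)$ is divisible by $t^{k+1}$ in
the local ring of $V\times\CC$ at $(x_0,0)$. This proves the claim.

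Since $\psi$ is homogeneous of degree $-1$, it is a section of
$\OO(-1)$ on the projective variety $\p(Z_0)$ with at most $m$ points
removed. As $\dim\p(Z_0)\geq 2$, cutting with general hyperplanes
through $[0:1]$ gives an integral projective curve which contains
$[0:1]$ and avoids the removed points. On this curve $\OO(-1)$ has no
non-zero section. Therefore $\sum_i\lambda_is(p_i)=\psi(0,1)=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

By Lemma \ref{lem:interp}, it suffices to detect the failure of
$k$-normality on a set whose size is bounded in terms of $c$ and $k$.
For a variety $X\subsetneq\p^r$ of positive dimension we put
\[
M(X)=\bigoplus_{j\in\mathbb Z}H^1(\p^r,\II_X(j)).
\]
This is the quotient of $\bigoplus_jH^0(X,\OO_X(j))$ by the homogeneous
coordinate ring of $X$, and it vanishes in degrees $j\leq 0$. A
\emph{socle element} of a graded module is a non-zero homogeneous
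element killed by all linear forms.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
There are three steps.

\smallskip
\textbf{Step 1:} \emph{Classes that die on a hyperplane.} Let
$\dim X\geq 2$, and suppose that a non-zero $\eta\in M(X)_k$ restricts
to zero in $M(X\cap H)$ for a general hyperplane $H$. We claim that
$M(X\cap H)$ has a socle element of degree less than $k$. This is a
version of the lemma of Strano \cite{strano} and of the socle lemma of
Huneke and Ulrich \cite{h-u}.

Write $M=M(X)$, and let $\ell=\sum_iy_ix_i$ be an equation of $H$. The
sequence
\[
0\to\II_X(-1)\to\II_X\to\II_{X\cap H,H}\to 0
\]
shows that $M/\ell M$ embeds in $M(X\cap H)$, so $\eta\in\ell M$. Let
$a\geq 1$ be the largest integer such that $\eta\in\ell^aM$ for general
$\ell$. These conditions on $\ell$ are constructible. Hence, on a dense
open set of linear forms, we can solve
\[
\eta=\ell^a\,\theta(y),\qquad\theta(y)\in M_{k-a}\setminus\ell M,
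\]
with $\theta$ a regular function of $y=(y_0,\dots,y_r)$. Apply a
partial derivative $\partial^\alpha$ of order $a$ in the variables $y$.
The left hand side gives zero. By the Leibniz rule, every term on the
right is a multiple of $\ell$ except $a!\,x^\alpha\theta(y)$. So the
class of $\theta(y)$ in $M/\ell M$ is non-zero and is killed by all
monomials of degree $a$. Its product with a suitable monomial of degree
at most $a-1$ is the required socle element.

\smallskip
\textbf{Step 2:} \emph{A socle element bounds the dimension.} Let $Y$
be a variety of codimension $c$ and dimension $d\geq 1$, such that
$M(Y)$ has a socle element of degree $j$. We claim that
\begin{equation}\label{eq:socle}
d<(c+1)^{2^{j+1}-1}.
\end{equation}
The idea of counting the output of Buchberger's algorithm degree by
degree is taken from Caviglia and De Stefani \cite{c-ds}, who use it to
bound the number of generators of a prime ideal.

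Let $R$ be the homogeneous coordinate ring of $Y$. Choose coordinates
such that $R$ is finite over the polynomial subring
$T=\CC[x_0,\dots,x_d]$. As a $T$-module, $R$ is generated by the
monomials in the other $c$ coordinates, and at most $c^i$ of these have
degree $i$. The socle element is represented by some
$s\in H^0(Y,\OO_Y(j))\setminus R$ with $x_is\in R$ for all $i$. The
graded $T$-module $R+Rs$ is finitely generated and torsion free, so it
is a graded submodule of a free $T$-module of finite rank. Fix a
monomial order on this free module.

Let $b_i$ be the number of minimal generators of degree at most $i$ of
the initial module $\init(R)$. Then $b_0=1$. Run Buchberger's algorithm
\cite[Chapter 15]{eisenbud} in order of increasing degree. Each new
element of degree $i$ is the remainder either of a generator of degree
$i$, or of the S-pair of two elements of smaller degree. Hence
\[
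b_i\leq b_{i-1}+\binom{b_{i-1}}{2}+c^i\leq b_{i-1}^2+c^i .
\]
Since $c^i\leq c(c+1)^{2^i-2}$ for $i\geq 1$, induction gives
$b_i\leq(c+1)^{2^i-1}$.

After subtracting an element of $R_j$ from $s$, we may assume that its
leading monomial $u$ is not in $\init(R)$. However $x_iu\in\init(R)$
for $i=0,\dots,d$. Let $u_i$ be a minimal generator of $\init(R)$
dividing $x_iu$. It does not divide $u$, so $x_i$ is the only variable
with a larger exponent in $u_i$ than in $u$. Thus $u_0,\dots,u_d$ are
distinct and $d+1\leq b_{j+1}$. This proves \eqref{eq:socle}.

\smallskip
\textbf{Step 3:} \emph{Conclusion.} Put $D=(c+1)^{2^k-1}$. Then
$D\geq c+1$, and the hypothesis on $r$ implies $n>D$. Suppose that some
$s\in H^0(X,\OO_X(k))$ has non-zero class in $M(X)$. Take successive
general hyperplane sections
\[
X=X_n\supset X_{n-1}\supset\dots\supset X_D,\qquad\dim X_i=i.
\]
They are integral by Bertini's theorem. The class of $s$ stays non-zero
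on each of them. Indeed, if it first vanished on $X_i$, then Step 1
would give a socle element of $M(X_i)$ of degree at most $k-1$, and
Step 2 would give $i<D$.

Let $W$ be the space of sections of $\OO_{X_D}(k)$ spanned by $s$ and
by the forms of degree $k$. Since $X_D\subset\p^{D+c}$, we have
\[
\dim W\leq(D+c+1)^k+1\leq(2D)^k+1\leq(c+1)^{k2^k}+1 .
\]
As $X_D$ is reduced, there is a set $\Gamma\subset X_D$ of $\dim W$
points such that restriction to $\Gamma$ is injective on $W$. Then $s$
agrees on $\Gamma$ with no form of degree $k$. But
$c\cdot\dim W<(c+1)^{k2^k+1}\leq r$, which contradicts Lemma
\ref{lem:interp}.
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

We first construct ideals $J$ in a polynomial ring $S$ with very many
variables, such that $J$ has few generators of low degree and $S/J$ has
a socle element of low degree. The device of packing many equations
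into the coefficients of a single form comes from the work of
McCullough \cite{mccullough} and of Beder \emph{et al.}\ \cite{beder}
on Stillman's question. We iterate it so that each round raises the
degree of the socle element by only two.

Given $\rho\geq 2$, define integers $m_e$ and $v_e$ by
\[
m_1=v_1=\rho,\qquad m_{e+1}=m_e\lceil\sqrt{m_e}\,\rceil,\qquad
v_{e+1}=v_e+\lceil\sqrt{m_e}\,\rceil .
\]
Note that $m_e\geq\rho^{(3/2)^{e-1}}$.

\begin{lem}\label{lem:ideal}
Let $\rho\geq 2$, $e\geq 1$ and $1\leq h\leq m_e$, and let $S$ be a
polynomial ring in $v_e+h$ variables. There is an ideal $J\subset S$,
generated by $\binom{\rho+1}{2}+e-1$ forms of degrees between $2$ and
$e+1$, such that $S/J$ has a socle element of degree $2e$.
\end{lem}

\begin{proof}
Let $A$ be a graded quotient of a polynomial ring. An \emph{orthonormal
system} of degree $e$ and size $m$ in $A$ consists of elements
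$a_1,\dots,a_m\in A_e$ and a socle element $\sigma\in A_{2e}$ such that
$a_\alpha^2=\sigma$ for all $\alpha$, and $a_\alpha a_\beta=0$ for
$\alpha\neq\beta$.

Suppose that such a system is given. Let $T$ be a polynomial ring in
new variables, and let $q_1,\dots,q_l\in T$ be forms of one positive
degree, with $l\leq m$. Put
\[
f=\sum_{\alpha=1}^la_\alpha q_\alpha,\qquad A'=(A\otimes T)/(f).
\]
Then for every $G\in T$ we have
\begin{equation}\label{eq:pack}
\sigma G=0\text{ in }A'\quad\Longleftrightarrow\quad
G\in(q_1,\dots,q_l).
\end{equation}
Indeed, $\sigma q_\alpha=a_\alpha f$. Conversely, let $\sigma G=uf$ in
$A\otimes T$. Choose a linear map $\lambda\colon A\to\CC$ with
$\lambda(\sigma)=1$, and extend it $T$-linearly to $A\otimes T$. Then
$G=\sum_\alpha\lambda(ua_\alpha)q_\alpha$.

For $p\geq 2$, let $Q_p\subset\CC[x_1,\dots,x_p]$ be the ideal
generated by the $\binom{p+1}{2}-1$ quadrics
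\[
x_ix_j\quad(i<j),\qquad x_i^2-x_1^2\quad(i>1).
\]
Modulo $Q_p$, the variables form an orthonormal system of degree $1$
and size $p$, with socle element $x_1^2$.

We now construct algebras $A^{(e)}$ in $v_e$ variables, each with an
orthonormal system of degree $e$ and size $m_e$. Let $A^{(1)}$ be the
quotient by $Q_\rho$. Given $A^{(e)}$ and its system
$(a_\alpha,\sigma)$, put $p=\lceil\sqrt{m_e}\,\rceil\geq 2$. Then
\[
m_e\geq(p-1)^2+1\geq\binom{p+1}{2}-1,
\]
because the last two terms differ by $(p-2)(p-3)/2$. So we may take the
generators of $Q_p$ as the forms $q_\alpha$, and we let $A^{(e+1)}$ be
the resulting algebra $A'$. By \eqref{eq:pack}, $\sigma x_1^2$ is a
socle element of $A^{(e+1)}$, and the products $a_\alpha x_i$ form with
it an orthonormal system of degree $e+1$ and size $m_ep=m_{e+1}$.

The algebra $A^{(e)}$ is defined by $\binom{\rho+1}{2}-1$ quadrics and
one form of each degree $3,\dots,e+1$. Apply the construction once
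more, taking as the forms $q_\alpha$ a set of $h$ new variables. This
adds one equation of degree $e+1$, and $\sigma$ remains a socle element
by \eqref{eq:pack}.
\end{proof}

We pass from an ideal to a variety of codimension two by means of a
Bourbaki sequence for its syzygies:

\begin{lem}\label{lem:bourbaki}
Let $S$ be a polynomial ring in $v\geq 1$ variables. Let $J\subset S$
be generated by $g\geq 1$ forms of the same degree $d\geq 1$, and
suppose that $S/J$ has a socle element $\sigma$ of degree $\delta$.
Then for every $k\geq\delta+g+2d-2$ there is a variety
$X\subset\p^{v+3}$ of codimension two, non-singular in codimension one,
which is not $k$-normal.
\end{lem}

\begin{proof}
Add four variables $z_1,\dots,z_4$, put $J'=J+(z_1,\dots,z_4)$, and let
$\JJ$ be the corresponding ideal sheaf on $\p=\p^{v+3}$. The generators
of $J'$ give an exact sequence
\begin{equation}\label{eq:syz}
0\to\KK\to\EE\to\JJ\to 0,\qquad\EE=\OO(-1)^4\oplus\OO(-d)^g .
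\end{equation}
Let $U\subset\p$ be the complement of $\{z_1=\dots=z_4=0\}$. Where
$z_i\neq 0$, the Koszul relations between $z_i$ and the other
generators form a basis of $\KK$. So on $U$ the sheaf $\KK$ is locally
free of rank $g+3$, and $\KK(b)$ is generated there by
$H^0(\p,\KK(b))$ for every $b\geq d+1$.

Put $t=k-\delta$. By hypothesis
\[
t\geq g+2d-2=(g+2)(d+1)-4-gd>0 .
\]
Hence there are integers $b_1,\dots,b_{g+2}\geq d+1$ with
$\sum_ib_i-4-gd=t$. Let $\FF=\bigoplus_i\OO(-b_i)$, let
$\phi\colon\FF\to\KK$ be a general map, and let $\QQ$ be its cokernel.
By Bertini's theorem for degeneracy loci (a consequence of
\cite{kleiman}), the degeneracy scheme of $\phi|_U$ is empty or of
codimension two, and it is smooth outside a subset of codimension at
least six in $U$. In particular $\phi$ is injective, and $\QQ$ is
locally free of rank one in codimension one.

The sheaf $\KK$ is reflexive. At a point of codimension $i\geq 2$ we
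therefore have $\depth\QQ\geq\min(2,i-1)$. So $\QQ$ is torsion free,
and comparing first Chern classes we get an exact sequence
\begin{equation}\label{eq:bourbaki}
0\to\FF\to\KK\to\II_X(t)\to 0,
\end{equation}
where $X$ is a subscheme of codimension at least two. By the
Hilbert--Burch theorem, $X\cap U$ is the degeneracy scheme of
$\phi|_U$. At points of $X$ of codimension $i\geq 3$ in $\p$, the same
inequality gives $\depth\OO_X\geq 1$. Thus all associated points of $X$
have codimension two in $\p$. It follows that $X$ is reduced and
non-singular in codimension one.

The form $\sigma$ is not in $J'$, but its product with every variable
is. So it is a section of $\JJ(\delta)$ which does not lift to
$\EE(\delta)$. From \eqref{eq:syz} and \eqref{eq:bourbaki} we obtain
\[
H^1(\II_X(k))\cong H^1(\KK(\delta))\neq 0 .
\]
In particular $X$ is not empty.

It remains to see that $X$ is irreducible. A general three-dimensional
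linear space $\Pi\subset\p$ lies in $U$ and meets $X$ in a smooth curve
$C$. On $\Pi$ our two sequences become
\[
0\to\KK|_\Pi\to\EE|_\Pi\to\OO_\Pi\to 0,\qquad
0\to\FF|_\Pi\to\KK|_\Pi\to\II_{C,\Pi}(t)\to 0 .
\]
Since $t>0$, the first gives $H^1(\KK|_\Pi(-t))=0$, and then the second
gives $H^1(\II_{C,\Pi})=0$. So $C$ is connected, hence irreducible.
Distinct components of $X$ would give distinct components of $C$, so
$X$ is irreducible too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
(a) Apply Lemma \ref{lem:ideal} with $\rho=2$ and any
$1\leq h\leq m_e$. We get an ideal $J=(f_1,\dots,f_{e+2})\subset S$ and
a socle element $\sigma$ of degree $2e$. To make the degrees of the
generators equal, add a variable $w$ and put
\[
J_1=\bigl(w^{e+1},\ w^{e+1-\deg f_1}f_1,\ \dots,\
w^{e+1-\deg f_{e+2}}f_{e+2}\bigr)\subset S[w].
\]
Then $w^eJ+(w^{e+1})\subset J_1\subset J+(w^{e+1})$. These inclusions
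show that $w^e\sigma$ is a socle element of $S[w]/J_1$. So Lemma
\ref{lem:bourbaki} applies to $J_1$, with
\[
v=v_e+h+1,\qquad g=e+3,\qquad d=e+1,\qquad\delta=3e .
\]
Here $\delta+g+2d-2=6e+3$. For every $k\geq 6e+3$ we obtain a variety
of codimension two, non-singular in codimension one and not $k$-normal,
of dimension
\begin{equation}\label{eq:dim}
n=v_e+h+2 .
\end{equation}
The choice $h=m_e$ proves (a).

(b) Here we use a finite version of the Rees-like algebras of
McCullough and Peeva \cite{m-p}. Apply Lemma \ref{lem:ideal} with
$h=m_e$. We get $J=(f_1,\dots,f_g)\subset S=\CC[x_1,\dots,x_v]$, with
$g=\binom{\rho+1}{2}+e-1$ and $v\geq m_e+2$, and a socle element
$\sigma$ of degree $2e$. Let $q\in S$ be a form of degree $2(k-2e)$
which is not a square, and let $\tau=\sqrt q$, of degree $k-2e$. Then
\[
B=S\oplus J\tau=S[f_1\tau,\dots,f_g\tau]
\]
is a graded domain, finite over $S$. Put $j_i=\deg(f_i\tau)$, choose
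general forms $F_i\in S_{j_i}$, and let
\[
R=B[y_1,\dots,y_g]\big/
\bigl(y_i^{j_i}-f_i\tau-F_i\ :\ 1\leq i\leq g\bigr),\qquad\deg y_i=1 .
\]
This is a free $B$-module with a basis containing $1$.

To see that $R$ is a domain, adjoin the $y_i$ one at a time. Suppose
that the ring $B'$ obtained from $y_1,\dots,y_{i-1}$ is a domain. It is
finite over $S$, so $f_i\tau$ and $S_{j_i}$ span a base point free
system of ample divisors on the normalization of $\Proj B'$. By
Bertini's theorem, $f_i\tau+F_i$ has a simple zero along some prime
divisor. By Eisenstein's criterion the equation of $y_i$ is irreducible
over the fraction field of $B'$. The next ring is free over $B'$, so it
is a domain.

The ring $R$ is generated in degree one by the $x_i$ and the $y_i$. So
it is the coordinate ring of a variety $X\subset\p^{v+g-1}$ of
dimension $v-1>m_e$ and codimension $g$. The element $\sigma\tau$ of
the fraction field of $B$ has degree $k$, and $x_i\sigma\tau\in B$ for
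all $i$. Since the $x_i$ have no common zero on $X$, it is a section of
$\OO_X(k)$. It is not in $B$, because $\sigma\notin J$. By freeness,
$R$ meets the fraction field of $B$ exactly in $B$. Hence
$\sigma\tau\notin R$, and $X$ is not $k$-normal.
\end{proof}

The corollaries now follow by choosing the parameters.

\begin{proof}[Proof of Corollary \ref{cor:order}]
The upper bound is Theorem \ref{thm:upper}. For the lower bound let
$k\geq 9$, and put $e=\lfloor(k-3)/6\rfloor$ and $E=(3/2)^{e-1}$. If
$c\leq 4e$, Theorem \ref{thm:lower}(a) gives
$\nu(c,k)\geq 2^E=c^{E/\log_2c}$. If $c>4e$, take
$\rho=\lfloor\sqrt c\rfloor\geq 2$. Then $\rho^3\geq c$ and
\[
\binom{\rho+1}{2}+e-1\leq\frac{c+\sqrt c}{2}+\frac c4\leq c,
\]
so Theorem \ref{thm:lower}(b) gives $\nu(c,k)\geq c^{E/3}$. In both
cases $\nu(c,k)\geq c^{E/\log_2(8e)}$. Since
$\frac16\log_2\frac32>\frac1{11}$, the exponent exceeds $2^{k/11}$ for
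all large $k$, independently of $c$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:two}]
For $\rho=2$ the numbers $m_1,\dots,m_5$ are $2,4,8,24,120$, and
$v_5=14$. Given $n\geq 35$, let $e\geq 5$ be minimal with
$n\leq v_e+m_e+2$. Put $k_n=6e+3$ and $h=n-v_e-2$, so that $h\leq m_e$.

If $e=5$, then $h\geq 19$ and $k_n=33\leq n-2$. If $e>5$, then
$n\geq v_{e-1}+m_{e-1}+3\geq v_e+3$. Hence $h\geq 1$, and
\[
n-2>m_{e-1}\geq 120\cdot 2^{e-6}\geq k_n .
\]
Moreover $n>m_{e-1}\geq 2^{(3/2)^{e-2}}$, so $k_n=O(\log\log n)$. In
either case, the variety constructed in the proof of Theorem
\ref{thm:lower}(a) has dimension $n$ by \eqref{eq:dim}.
\end{proof}

\section{Final remarks}\label{sec:final}

\begin{rmk}
The classical boundary examples are the first cases of Lemma
\ref{lem:bourbaki}. Take for $J$ the ideal of all the variables, with
$\sigma=1$ and $k=v$. Then $X$ is the degeneracy locus of $v+2$ general
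sections of $\Omega_{\p^{v+3}}(2)$. It has dimension $n=v+1$ and is not
$(n-1)$-normal. For $v=1$ and $v=2$ these are the Veronese surface and
the Palatini scroll. Our examples replace this ideal by one with far
fewer generators than variables. For instance, $e=5$ and $h=120$ give a
variety of dimension $136$ in $\p^{138}$ which is not $33$-normal,
while \eqref{eq:zak} predicts $k$-normality up to $k=134$.
\end{rmk}

\begin{rmk}
For the varieties constructed in the proof of Theorem
\ref{thm:lower}(a) we have $H^0(\FF(2))=0$. So a Koszul relation
between $z_1$ and $z_2$ gives a hypersurface of degree $t+2<k$
containing $X$, and no $k$-secant line passes through a general point.
For $k\leq n$ the $n$-tuple locus is therefore empty, which is a case
left out by the hypotheses of \cite[Theorem 6]{dms}. These varieties
are not normal: at a generic point of the scheme defined by $\JJ$, the
sequences \eqref{eq:syz} and \eqref{eq:bourbaki} give $\depth\OO_X=1$,
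while the local ring of $X$ has dimension at least three.
\end{rmk}

\begin{rmk}
Corollary \ref{cor:order} does not determine the constant in the top
exponent. For fixed $c\geq 2$, our proofs place every limit point of
$\frac1k\log_2\log_c\nu(c,k)$ between $\frac16\log_2\frac32$ and $1$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{a-o} A. Alzati and G. Ottaviani, \emph{A linear bound on the
$t$-normality of codimension two subvarieties of $\p^n$}, J. Reine
Angew. Math. \textbf{409} (1990), 35--40.

\bibitem{beder} J. Beder, J. McCullough, L. N\'u\~nez-Betancourt,
A. Seceleanu, B. Snapp and B. Stone, \emph{Ideals with larger
projective dimension and regularity}, J. Symbolic Comput. \textbf{46}
(2011), 1105--1113.

\bibitem{brandigi} C. Brandigi, \emph{On quadratic and higher normality
of small codimension projective varieties}, arXiv:math/0002140.

\bibitem{c-ds} G. Caviglia and A. De Stefani, \emph{Bounds on the
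number of generators of prime ideals}, arXiv:2108.05683.

\bibitem{dp-m} P. De Poi and E. Mezzetti, \emph{Congruences of lines in
$\p^5$, quadratic normality, and completely exceptional Monge--Amp\`ere
equations}, Geom. Dedicata \textbf{131} (2008), 213--230.

\bibitem{dms} P. De Poi, E. Mezzetti and J. C. Sierra, \emph{On the
quadratic normality and the triple curve of three dimensional
subvarieties of $\p^5$}, Adv. Geom. \textbf{10} (2010), 699--707.

\bibitem{ein} L. Ein, \emph{Vanishing theorems for varieties of low
codimension}, Algebraic geometry (Sundance, 1986), Lecture Notes in
Math. 1311, Springer, 1988, 71--75.

\bibitem{eisenbud} D. Eisenbud, \emph{Commutative algebra with a view
toward algebraic geometry}, Graduate Texts in Math. 150, Springer,
1995.

\bibitem{h-u} C. Huneke and B. Ulrich, \emph{General hyperplane
sections of algebraic varieties}, J. Algebraic Geom. \textbf{2} (1993),
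487--505.

\bibitem{kleiman} S. L. Kleiman, \emph{The transversality of a general
translate}, Compositio Math. \textbf{28} (1974), 287--297.

\bibitem{mccullough} J. McCullough, \emph{A family of ideals with few
generators in low degree and large projective dimension}, Proc. Amer.
Math. Soc. \textbf{139} (2011), 2017--2023.

\bibitem{m-p} J. McCullough and I. Peeva, \emph{Counterexamples to the
Eisenbud--Goto regularity conjecture}, J. Amer. Math. Soc. \textbf{31}
(2018), 473--496.

\bibitem{pls} T. Peternell, J. Le Potier and M. Schneider,
\emph{Vanishing theorems, linear and quadratic normality}, Invent.
Math. \textbf{87} (1987), 573--586.

\bibitem{ran} Z. Ran, \emph{Syst\`emes lin\'eaires complets de sections
hypersurfaces sur les vari\'et\'es projectives de codimension $2$},
C. R. Acad. Sci. Paris S\'er. I Math. \textbf{298} (1984), 211--212.

\bibitem{strano} R. Strano, \emph{A characterization of complete
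intersection curves in $\p^3$}, Proc. Amer. Math. Soc. \textbf{104}
(1988), 711--715.

\bibitem{zak} F. L. Zak, \emph{Tangents and secants of algebraic
varieties}, Transl. Math. Monogr. 127, Amer. Math. Soc., 1993.

\end{thebibliography}

\end{document}
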